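\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sph}{\mathbb{S}^{d}}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Dai--Wang inequality on spherical caps]{A short proof of the\\ Dai--Wang oscillation inequality\\ on spherical caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Spherical caps, Marcinkiewicz--Zygmund inequalities, positive cubature, Bernstein's inequality, doubling weights.}

\begin{abstract}
Dai and Wang proved that the oscillations of a spherical polynomial $f$ of degree $n$ near the points of a $\delta/n$-separated subset $\Lambda$ of a cap $B(e,\alpha)\subset\sph$ satisfy
\[
\sum_{\omega\in\Lambda}\Bigl(\max_{x,y\in B_\rho(\omega,\beta\delta/n)}|f(x)-f(y)|^p\Bigr)|B_\rho(\omega,\delta/n)|
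\le (C\delta)^p\int_{B(e,\alpha)}|f|^p\,d\sigma .
\]
Here $1\le p<\infty$, $\rho$ is a metric adapted to the boundary of the cap, and $C$ is uniform in $\alpha$ as long as $\alpha$ stays away from $\pi$. We give a short proof whose only input from approximation theory is the classical Bernstein inequality for trigonometric polynomials in the uniform norm. One argument handles the center and the boundary, small and large caps, and all dimensions. It also covers $0<p<1$ and doubling weights, two extensions that Dai and Wang left open.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$. We write $\sph$ for the unit sphere in $\mathbb{R}^{d+1}$, $\sigma$ for its surface measure, and $|E|$ for $\sigma(E)$. The geodesic distance is $d(x,y)=\arccos x\cdot y$, and $B(e,\alpha)=\{x\in\sph: d(x,e)\le\alpha\}$ is the cap with center $e$ and radius $\alpha$. The restrictions to $\sph$ of real polynomials of total degree at most $n$ form the space $\Pi_n^d$. The notation $A\sim B$ means that $C^{-1}B\le A\le CB$.

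The problem behind this paper is to find finite sets $\Lambda\subset B(e,\alpha)$ and weights $\lambda_\omega>0$ such that every $f\in\Pi_n^d$ satisfies the cubature formula
\begin{equation}\label{cub}
\int_{B(e,\alpha)}f\,d\sigma=\sum_{\omega\in\Lambda}\lambda_\omega f(\omega)
\end{equation}
and the Marcinkiewicz--Zygmund (MZ) inequality
\begin{equation}\label{mz}
\int_{B(e,\alpha)}|f|^p\,d\sigma\sim\sum_{\omega\in\Lambda}\lambda_\omega|f(\omega)|^p ,
\end{equation}
with constants that depend neither on $n$ nor on $\alpha$.

On the whole sphere, such results are due to Mhaskar, Narcowich and Ward \cite{MNW} and to Narcowich, Petrushev and Ward \cite{NPW}. Doubling weights were treated by Mastroianni and Totik \cite{MT} for $d=1$ and by Dai \cite{Da} for $d\ge2$. Golinskii, Lubinsky and Nevai \cite{GLN} obtained large sieve inequalities on arcs, and Mhaskar \cite{Mh} obtained cubature formulas on caps, with constants depending on $n$. The uniform problem on caps was solved by Dai and Wang \cite{DW}, who derived both \eqref{cub} and \eqref{mz} from one oscillation inequality. Later work deals with other domains \cite{DK,DP1,Xu} and with even and odd polynomials on a hemisphere \cite{LC}, but we know of no second proof of that inequality.

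Our purpose is to derive it from Bernstein's inequality \cite[Chapter X, \S3]{Zy}, which says that a trigonometric polynomial $T$ of degree at most $m$ satisfies
\begin{equation}\label{bern}
\max_{t\in\mathbb{R}}|T'(t)|\le m\max_{t\in\mathbb{R}}|T(t)| .
\end{equation}

As in \cite{DW}, the radius is kept away from $\pi$. Thus we fix $\ve\in(0,1)$ once and for all and assume that $0<\alpha\le\pi-\ve$. Constants may depend on $\ve$, as they do in \cite[Section 4]{DW}, but never on $\alpha$. Put $X=B(e,\alpha)$ and $b_x=\alpha-d(x,e)$, and give $X$ the metric
\[
\rho(x,y)=\frac1\alpha\sqrt{d(x,y)^2+\alpha\bigl(\sqrt{b_x}-\sqrt{b_y}\bigr)^2},
\]
with balls $B_\rho(x,r)=\{y\in X:\rho(x,y)\le r\}$. A finite set $\Lambda\subset X$ is \emph{$r$-separated} if its distinct points are at $\rho$-distance at least $r$. Such a set is \emph{maximal} if the balls $B_\rho(\omega,r)$, $\omega\in\Lambda$, cover $X$. Throughout, $n$ is a positive integer.

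For $p\ge1$, the following statement is \cite[Theorem 1.1]{DW}.

\begin{thm}\label{main}
Let $0<p<\infty$, $\beta\ge1$ and $0<\delta\le1$. Every $\delta/n$-separated set $\Lambda\subset X$ and every $f\in\Pi_n^d$ satisfy
\begin{equation}\label{osc}
\sum_{\omega\in\Lambda}\Bigl(\max_{x,y\in B_\rho(\omega,\beta\delta/n)}|f(x)-f(y)|^p\Bigr)|B_\rho(\omega,\delta/n)|
\le (C_1\delta)^p\int_X|f|^p\,d\sigma ,
\end{equation}
where $C_1$ depends only on $d$, $p$, $\beta$ and the fixed number $\ve$.
\end{thm}

We include two applications. For $p\ge1$ they too are due to Dai and Wang. The constants in both depend only on $d$, $p$ and $\ve$.

\begin{cor}\label{corcub}
For $0<p<\infty$ there is a constant $\delta_0\in(0,1)$ with the following property. If $0<\delta\le\delta_0$ and $\Lambda$ is a maximal $\delta/n$-separated subset of $X$, then \eqref{cub} and \eqref{mz} hold on $\Pi_n^d$ with some weights $\lambda_\omega\sim|B_\rho(\omega,\delta/n)|$.
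\end{cor}

\begin{cor}\label{corsieve}
Let $0<p<\infty$, and let $\Lambda\subset X$ be a finite set with at most $\tau$ points in each ball $B_\rho(x,1/n)$, $x\in X$. Then
\[
\sum_{\omega\in\Lambda}|f(\omega)|^p\,|B_\rho(\omega,1/n)|\le C\tau\int_X|f|^p\,d\sigma,\qquad f\in\Pi_n^d .
\]
\end{cor}

The range $0<p<1$ of Corollary \ref{corsieve} was left open in \cite[Remark 1.5]{DW}.

\begin{rem}
The proof in \cite{DW} works in polar coordinates and rests on two substantial $L^p$ theorems. Erd\'elyi's weighted Markov--Bernstein inequality on arcs \cite{Er} controls the radial variable, and Dai's oscillation inequality on the sphere \cite{Da} controls the angular one. They are combined on a product grid away from the center. The center is then handled with a second cap, and radii $\alpha>1/2$ with a further change of variables.

None of these theorems or reductions is needed here. In half-angle coordinates, the even and odd parts of $f$ become ordinary polynomials on a ball, up to one smooth factor. So \eqref{bern} gives a Lipschitz bound in the uniform norm on the whole cap at once. We localize this bound with a power of the Fej\'er kernel, and pass to $L^p$ by applying it at a point where a weighted maximum of $|f|$ is attained.
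\end{rem}

\begin{rem}
Several ideas are borrowed, although we prove everything that we use from them.
The maximal function of Section 3 is of Peetre's type \cite{Pe}, and the proof of Lemma \ref{maxlem} is a variant of his argument. Its use for MZ inequalities, through statements like Lemmas \ref{local} and \ref{maxlem}, comes from Dai \cite{Da} and was put in a general framework by Xu \cite{Xu}. Those two papers rely on highly localized reproducing kernels, which we avoid.
Polynomial multipliers are a standard way to insert a weight into Bernstein's inequality; see \cite{MT}.
In one variable, the half-angle substitution and the splitting by parity are familiar from approximation on arcs \cite{Hu,SV}, and lifting a ball to a hemisphere is classical.

The three properties proved in Section 2 (doubling, a Lipschitz bound and peak polynomials) are of the kind that Dai and Prymak \cite{DP2} use to discretize the uniform norm on convex bodies, and we follow them in deriving doubling from convexity.
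Finally, the computation in Lemma \ref{geom}(i) and the symmetrization in Lemma \ref{poly}(ii) adapt steps from the proofs of Lemma 2.2(i) and Corollary 1.2 in \cite{DW}. The deduction of cubature follows \cite{MNW,NPW,DW}.
\end{rem}

Section 2 contains all that we need to know about the cap. Theorem \ref{main} and its corollaries are proved in Section 3, and doubling weights are discussed in Section 4.

\section{Two lemmas on the cap}

Constants in this section depend only on $d$ and $\ve$. After a rotation, $e=(0,\dots,0,1)$. For $x=(x',x_{d+1})\ne-e$ with $\theta=d(x,e)$, put
\[
c=c(x)=\cos\frac\theta2,\qquad v=v(x)=\frac{x'}{2c(x)}\in\mathbb{R}^d .
\]
Then $|v|=\sin(\theta/2)$, and
\begin{equation}\label{inv}
x=\bigl(2cv,\ 1-2|v|^2\bigr),\qquad c=\sqrt{1-|v|^2}.
\end{equation}
Thus $v$, which is Lambert's azimuthal projection up to scale, is a diffeomorphism of $\sph\setminus\{-e\}$ onto the open unit ball. It does not depend on $\alpha$, and $X$ lies in the fixed compact cap $B(e,\pi-\ve)$. Hence, for $x,y\in X$ and Borel sets $E\subset X$,
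\begin{equation}\label{chart}
c(x)\sim1,\qquad |v(x)-v(y)|\sim|x-y|\sim d(x,y),\qquad \operatorname{vol}_d v(E)\sim|E| .
\end{equation}
The image $v(X)$ is the ball $\{|\xi|\le a\}$, where $a=\sin(\alpha/2)\sim\alpha$. We lift it to a hemisphere by setting, for $x\in X$,
\[
h(x)=\sqrt{a^2-|v(x)|^2}=\sqrt{\frac{x_{d+1}-\cos\alpha}{2}},\qquad
U(x)=\frac{(v(x),h(x))}{a}\in\sph .
\]

The first lemma concerns the metric.

\begin{lem}\label{geom}
{\rm(i)} For $x,y\in X$,
\[
\rho(x,y)\sim\frac{|x-y|+|h(x)-h(y)|}{\alpha}\sim|U(x)-U(y)| .
\]
{\rm(ii)} There is a constant $L\ge1$ such that
\begin{equation}\label{doub}
|B_\rho(x,2r)|\le L\,|B_\rho(x,r)|,\qquad x\in X,\ r>0 .
\end{equation}
\end{lem}

\begin{proof}
(i) Let $\theta=d(x,e)$, $t=d(y,e)$ and $D=\sqrt\alpha\,|\sqrt{b_x}-\sqrt{b_y}|$, so that $\alpha\rho(x,y)\sim d(x,y)+D$. Since $\sin s\sim s$ on $[0,\pi-\ve]$,
\begin{gather*}
h(x)^2=\sin\frac{\alpha+\theta}2\,\sin\frac{\alpha-\theta}2\sim\alpha b_x,\\
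|h(x)^2-h(y)^2|=\sin\frac{\theta+t}2\,\sin\frac{|\theta-t|}2\sim(\theta+t)\,|b_x-b_y| .
\end{gather*}
Dividing the second line by $h(x)+h(y)\sim\sqrt\alpha\,(\sqrt{b_x}+\sqrt{b_y})$ gives
\[
|h(x)-h(y)|\sim\frac{\theta+t}{\alpha}\,D
\]
(both sides vanish if $b_x=b_y=0$). If $\theta+t\ge\alpha$, this says that $|h(x)-h(y)|\sim D$. If $\theta+t<\alpha$, then $b_x+b_y>\alpha$, so $D\le|b_x-b_y|\le d(x,y)$, and hence also $|h(x)-h(y)|\le Cd(x,y)$. Either way,
\[
d(x,y)+D\sim d(x,y)+|h(x)-h(y)| ,
\]
and (i) follows from \eqref{chart}.

(ii) Fix $x$. As a function of $\xi=v(y)$, the quantity
\[
a^2|U(x)-U(y)|^2=2a^2-2v(x)\cdot\xi-2h(x)\sqrt{a^2-|\xi|^2}
\]
is convex on the ball $v(X)$ and vanishes at $\xi=v(x)$. The homothety with center $v(x)$ and ratio $\lambda\in(0,1)$ therefore multiplies it by a factor of at most $\lambda$. By (i), if $\lambda$ is a small enough constant, this homothety maps $v(B_\rho(x,2r))$ into $v(B_\rho(x,r))$ for every $r>0$. It multiplies volumes by $\lambda^d$, so \eqref{doub} follows from \eqref{chart}.
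\end{proof}

The second lemma concerns polynomials. We write $\|f\|=\max_X|f|$.

\begin{lem}\label{poly}
{\rm(i)} For $f\in\Pi_n^d$ and $x,y\in X$,
\[
|f(x)-f(y)|\le Cn\rho(x,y)\,\|f\| .
\]
{\rm(ii)} For each $x\in X$ there is $R\in\Pi_{n-1}^d$ with $R(x)=1$ and
\[
0\le R(y)\le C\bigl(1+n\rho(x,y)\bigr)^{-2},\qquad y\in X .
\]
\end{lem}

\begin{proof}
(i) By \eqref{inv}, a monomial $(x')^\gamma x_{d+1}^j$ equals $(2c)^{|\gamma|}v^\gamma(1-2|v|^2)^j$. Replacing $c^2$ by $1-|v|^2$ and sorting the monomials of $f$ by the parity of $|\gamma|$, we get
\[
f=P(v)+c\,Q(v),
\]
where $P$ is an even and $Q$ an odd polynomial on $\mathbb{R}^d$, both of degree at most $2n$. The reflection $x\mapsto(-x',x_{d+1})$ preserves $X$ and turns $f$ into $P(v)-c\,Q(v)$. Hence $|P(v)|\le\|f\|$ and $|c\,Q(v)|\le\|f\|$ on $X$. Since $c\sim1$, both $|P|$ and $|Q|$ are at most $C\|f\|$ on the ball $\{|\xi|\le a\}$.

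Let $G$ be $P$ or $Q$. The function $(u',u_{d+1})\mapsto G(au')$ is bounded by $C\|f\|$ on the \emph{whole} sphere $\sph$. Along a great circle through $U(x)$ and $U(y)$ it is a trigonometric polynomial of degree at most $2n$. So \eqref{bern} and Lemma \ref{geom}(i) give
\[
|G(v(x))-G(v(y))|\le Cn\,d\bigl(U(x),U(y)\bigr)\|f\|\le Cn\rho(x,y)\|f\| .
\]
Since $0<c\le1$ and $|c(x)-c(y)|\le d(x,y)\le\pi\rho(x,y)$, the same bound holds for $P(v)+c\,Q(v)$.

(ii) The Fej\'er kernel defines a polynomial $K$ of degree $n-1$ by
\[
K(\sin^2t)=\Bigl(\frac{\sin nt}{n\sin t}\Bigr)^2 .
\]
We have $K(0)=1$ and $0\le K(s)\le\min\{1,(n^2s)^{-1}\}\le4(1+n\sqrt s)^{-2}$ on $[0,1]$. For $y\in X$, put
\[
s_\pm(y)=\frac{|x-y|^2+(h(x)\pm h(y))^2}{5\alpha^2},\qquad R_0(y)=K(s_+(y))+K(s_-(y)).
\]
Since $|x-y|\le2\alpha$ and $0\le h\le\alpha/2$, we have $0\le s_-\le s_+\le1$. Also $s_-(y)\sim\rho(x,y)^2$ by Lemma \ref{geom}(i). Therefore $R_0(x)\ge K(0)=1$ and $0\le R_0(y)\le C(1+n\rho(x,y))^{-2}$.

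Both $|x-y|^2=2-2x\cdot y$ and $h(y)^2$ are polynomials of degree one in $y$, and the odd powers of $h(y)$ cancel in $R_0$. So $R_0$ agrees on $X$ with an element of $\Pi_{n-1}^d$, and we take $R=R_0/R_0(x)$.
\end{proof}

\section{Proofs of the main results}

From now on we use only Lemma \ref{poly} and the doubling property \eqref{doub}, which in particular gives every ball positive measure. Constants may now depend on $p$ as well.

Let $k$ be the least positive integer with $2^{kp}\ge2L$. For $f\in\Pi_n^d$ and $x,y\in X$, define
\[
\psi(x,y)=\bigl(1+n\rho(x,y)\bigr)^{-k},\qquad f^*(x)=\max_{y\in X}|f(y)|\,\psi(x,y).
\]
The function $f^*$ is continuous, and the triangle inequality gives
\begin{equation}\label{sub}
\psi(x,z)\,\psi(z,y)\le\psi(x,y).
\end{equation}
Put $V(y)=|B_\rho(y,1/n)|$. By \eqref{doub}, the set $\{x\in X:2^j\le1+n\rho(x,y)<2^{j+1}\}$ has measure at most $L^{j+1}V(y)$. Hence
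\begin{equation}\label{int}
\int_X\psi(x,y)^p\,d\sigma(x)\le\sum_{j\ge0}2^{-jkp}L^{j+1}V(y)\le2L\,V(y).
\end{equation}

We need two facts about $f^*$. The first is a local form of Lemma \ref{poly}(i).

\begin{lem}\label{local}
There is a constant $A\ge1$ such that, for $f\in\Pi_n^d$ and $x,y\in X$,
\[
|f(x)-f(y)|\le A\,n\rho(x,y)\bigl(1+n\rho(x,y)\bigr)^k f^*(x).
\]
\end{lem}

\begin{proof}
Take $R$ from Lemma \ref{poly}(ii) for the point $x$, and let $q=R^k$. Then $q(x)=1$ and $0\le q\le C\psi(x,\cdot)$ on $X$, so $\|q\|\le C$ and $\|fq\|\le Cf^*(x)$. Both $q$ and $fq$ belong to $\Pi^d_{(k+1)n}$, and
\[
f(x)-f(y)=\bigl[(fq)(x)-(fq)(y)\bigr]+f(y)\bigl[q(y)-q(x)\bigr].
\]
Lemma \ref{poly}(i), applied to each bracket, gives
\[
|f(x)-f(y)|\le Cn\rho(x,y)\bigl(f^*(x)+|f(y)|\bigr).
\]
Finally, $|f(y)|\le(1+n\rho(x,y))^kf^*(x)$ by the definition of $f^*$.
\end{proof}

The second is the maximal inequality.

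\begin{lem}\label{maxlem}
For $f\in\Pi_n^d$,
\[
\int_X(f^*)^p\,d\sigma\le C\int_X|f|^p\,d\sigma .
\]
\end{lem}

We prove this lemma at the end of the section, after showing how it is used.

\begin{proof}[Proof of Theorem \ref{main}]
The balls $B_\omega=B_\rho(\omega,\delta/(3n))$, $\omega\in\Lambda$, are pairwise disjoint, and $|B_\rho(\omega,\delta/n)|\le L^2|B_\omega|$. Let $z\in B_\omega$ and $x,y\in B_\rho(\omega,\beta\delta/n)$. Then $n\rho(z,x)$ and $n\rho(z,y)$ are at most $2\beta\delta\le2\beta$. Applying Lemma \ref{local} twice at the point $z$, we get
\[
|f(x)-f(y)|\le M\delta f^*(z),\qquad M=4A\beta(1+2\beta)^k .
\]
Take the maximum over $x$ and $y$, raise to the power $p$, integrate over $z\in B_\omega$, and sum over $\omega$. This bounds the left side of \eqref{osc} by
\[
L^2(M\delta)^p\sum_{\omega\in\Lambda}\int_{B_\omega}(f^*)^p\,d\sigma\le L^2(M\delta)^p\int_X(f^*)^p\,d\sigma ,
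\]
and Lemma \ref{maxlem} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corcub}]
Let $r=\delta/n$ and $N=\lfloor\delta_0/r\rfloor$, so that $N\ge n$ and $\delta_0/2\le Nr\le\delta_0$. Assign each point of $X$ to a $\rho$-nearest point of $\Lambda$, breaking ties by a fixed order. This partitions $X$ into Borel sets $E_\omega$ with $B_\rho(\omega,r/3)\subset E_\omega\subset B_\rho(\omega,r)$. In particular, $|E_\omega|\sim|B_\rho(\omega,r)|$. Let $Sf$ be the function equal to $f(\omega)$ on $E_\omega$. If $\delta_0$ is small enough, Theorem \ref{main}, with $(N,Nr,1)$ in place of $(n,\delta,\beta)$, gives
\[
\int_X|f-Sf|^s\,d\sigma\le2^{-s-1}\int_X|f|^s\,d\sigma,\qquad f\in\Pi_N^d,\quad s\in\{1,p\}.
\]
The case $s=p$ and the inequality $|t+u|^p\le2^p(|t|^p+|u|^p)$ yield \eqref{mz} with the weights $|E_\omega|$. It remains to find cubature weights $\lambda_\omega\sim|E_\omega|$.

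The case $s=1$ gives $\int_X|f-Sf|\,d\sigma\le\frac13\int_X|Sf|\,d\sigma$. So the linear functional $f\mapsto\int_X(f-\frac23Sf)\,d\sigma$ on $\Pi_N^d$ is nonnegative whenever $f\ge0$ on $\Lambda$. By Farkas' lemma, such a functional is a nonnegative combination of the evaluations at the points of $\Lambda$. Thus \eqref{cub} holds on $\Pi_N^d$ with $\lambda_\omega\ge\frac23|E_\omega|$.

For the upper bound, let $k_1$ be the value of $k$ for $p=1$, and let $m=\lceil N/k_1\rceil$. Take $R\in\Pi^d_{m-1}$ from Lemma \ref{poly}(ii) for the point $\omega$. Then $R^{k_1}\in\Pi_N^d$, so \eqref{cub} and \eqref{int}, the latter with $p=1$ and $m$ in place of $n$, give
\[
\lambda_\omega\le\int_XR^{k_1}\,d\sigma\le C|B_\rho(\omega,1/m)|\le C|B_\rho(\omega,r)| .
\]
The last step uses \eqref{doub} and $1/m\le2k_1r/\delta_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corsieve}]
We have $|f(\omega)|\le2^kf^*(z)$ for $z\in B_\rho(\omega,1/n)$, and no point lies in more than $\tau$ of these balls. So the sum is at most $2^{kp}\tau\int_X(f^*)^p\,d\sigma$, and Lemma \ref{maxlem} applies.
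\end{proof}

\begin{proof}[Proof of Lemma \ref{maxlem}]
Fix $x\in X$ and choose $z\in X$ with $f^*(x)=|f(z)|\psi(x,z)$. By \eqref{sub}, every $y\in X$ satisfies
\[
|f(y)|\,\psi(z,y)\le\frac{|f(y)|\,\psi(x,y)}{\psi(x,z)}\le\frac{f^*(x)}{\psi(x,z)}=|f(z)| .
\]
Thus $f^*(z)=|f(z)|$. Lemma \ref{local}, applied at $z$, now shows that $|f|\ge|f(z)|/2$ on the ball $B=B_\rho(z,\eta/n)$, where $\eta=2^{-k-1}/A$.

For $y\in B$, we also have $\psi(x,y)\ge2^{-k}\psi(x,z)$ by \eqref{sub}, and $V(y)\le|B_\rho(z,2/n)|\le C|B|$ by \eqref{doub}. Therefore
\[
f^*(x)^p\le\frac{2^{(k+1)p}}{|B|}\int_B|f(y)|^p\psi(x,y)^p\,d\sigma(y)
\le C\int_X|f(y)|^p\,\frac{\psi(x,y)^p}{V(y)}\,d\sigma(y).
\]
The right side no longer involves $z$. Integrate over $x\in X$, interchange the integrals, and use \eqref{int}.
\end{proof}

\section{Concluding remarks}

\subsection{Doubling weights}
Let $W\ge0$ be integrable on $X$, write $W(E)=\int_EW\,d\sigma$, and assume that $W(X)>0$. Following \cite[Section 5.1]{DW}, we call $W$ a doubling weight with constant $L_0$ if
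\[
W(B_\rho(x,2r))\le L_0\,W(B_\rho(x,r)),\qquad x\in X,\quad 0<r<1 .
\]
For $\alpha\le1/2$ and $p\ge1$, Dai and Wang obtained an oscillation inequality in which $W$ is replaced by its averages over balls of radius $1/n$. At the end of \cite[Section 5.1]{DW} they conjectured that it holds for $W$ itself. The proof above confirms this.

\begin{thm}
Let $W$ be a doubling weight on $X$. Theorem \ref{main} and Corollaries \ref{corcub} and \ref{corsieve} remain true when $d\sigma$ is replaced by $W\,d\sigma$ and $|B_\rho(\omega,r)|$ by $W(B_\rho(\omega,r))$. The constants then depend on $L_0$ as well.
\end{thm}

\begin{proof}
Lemma \ref{poly} does not involve a measure, and Section 3 uses only that $\sigma$ is a finite nonzero measure on $X$ satisfying \eqref{doub}. So it suffices to extend the doubling condition for $W$ to $r\ge1$. Since $\rho(x,e)\le\sqrt2$ for all $x\in X$, we have, for such $r$,
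\begin{align*}
W(B_\rho(x,2r))&\le W(X)=W\bigl(B_\rho(e,\tfrac85)\bigr)\le L_0^2\,W\bigl(B_\rho(e,\tfrac25)\bigr)\\
&\le L_0^2\,W\bigl(B_\rho(x,\tfrac{19}{10})\bigr)\le L_0^3\,W(B_\rho(x,r)).
\end{align*}
Thus Section 3 applies to $W\,d\sigma$ with $L=L_0^3$.
\end{proof}

\subsection{Other domains}
The shape of $X$ and the restriction $\alpha\le\pi-\ve$ enter only in Section 2. The argument of Section 3 applies to any compact subset of a Euclidean space that carries a continuous metric satisfying both parts of Lemma \ref{poly}, and to any finite nonzero measure that is doubling for this metric.

\end{document}
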